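\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\PP}{\mathbf P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\STA}{\operatorname{STA}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\free}{\mathop{\ast}\limits}

\title[Noncommutative Cartier Flux]{Noncommutative Cartier Flux and the Abelianization of Tame Tangent Groups over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

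\begin{document}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, and let $U_n(k)$ be the group of tame automorphisms of affine $n$-space that are tangent to the identity at the origin. Barańczuk and Ślusarski mapped $U_n(k)$ onto an infinite direct sum by Cartier characters and asked for its abelianization. We lift their flux to a cocycle with values in a free product. For every $n\ge2$, this shows that $U_n(k)$ retracts onto a free product of infinite elementary abelian $p$-groups indexed by $\PP^{n-1}(k)$. For odd $p$ and $n\ge4$ we obtain an explicit isomorphism
\[
U_n(k)^{\ab}\cong k^{n(n-1)(n+2)/2}\oplus
\bigoplus_{L\in\PP^{n-1}(k)}\ \bigoplus_{r\ge0}
\Bigl(k^n\oplus\bigoplus_{m\ge1}k\Bigr).
\]
In dimension three further characters appear. The joint Cartier character map has no section, and a finite-index subgroup of the tame group maps onto a nonabelian free group.
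\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$ have characteristic $p$, and let $n\ge2$. The tame group $\TA_n(k)$ is generated by the affine automorphisms and the shears
\[
E(f)=(x_1+f,x_2,\ldots,x_n),\qquad f\in A=k[x_2,\ldots,x_n].
\]
Its tangent subgroup
\[
U_n(k)=\{F\in\TA_n(k):F(0)=0,\ JF(0)=I_n\}
\]
has finite index.

Maubach and Willems conjectured that $\TA_n(k)$ is not finitely generated for $n\ge3$ \cite{MW}. Barańczuk and Ślusarski proved this by constructing characters $\chi_{r,j}:U_n(k)\to k$ from the iterated Cartier images of a de Rham flux \cite[Theorem~1.2]{BS}. Their joint map
\[
\chi_{\mathrm{all}}:U_n(k)\longrightarrow\bigoplus_{r\in S_{n,p}}k^n
\]
is surjective, and it splits when one coordinate $j$ is fixed. Here $S_{n,p}$ consists of all $r\ge0$, except that $0\notin S_{2,2}$. They asked whether $\chi_{\mathrm{all}}$ is the mod-$p$ abelianization, whether it splits, and what the ordinary abelianization is \cite[Open Problem~7.1]{BS}. Their introduction also describes Ma's related work on Frattini quotients of formal automorphism groups.

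For $n=2$, the structure of $U_n(k)$ follows from van der Kulk's amalgam \cite{vdK}. For $n=3$ in characteristic zero, Umirbaev found defining relations of the tame group \cite{Um}; see also \cite{Wr,La}. Kuroda recently extended the underlying reduction theory to $p\ge7$ \cite{Ku}. We know of no presentation for $n\ge4$, and our proofs use neither a presentation nor reduction theory.

Let $\m=(x_2,\ldots,x_n)\subset A$. The Cartier operator on top-degree forms gives the additive map $c:A\to A$ with
\[
c\Bigl(a\prod_i x_i^{p\alpha_i+p-1}\Bigr)=a^{1/p}\prod_i x_i^{\alpha_i}\qquad(a\in k),
\]
which kills all other monomials. Put $\ep=1$ for odd $p$ and $\ep=2$ for $p=2$. Let
\[
M=A/\operatorname{span}\{g^*f-f\},
\]
where $f\in A$ and $g$ runs through all automorphisms of $\operatorname{Spec}A$ tangent to the identity at the origin. For each line $L\in\PP^{n-1}(k)$, choose $g_L\in\SL_n(k)$ with $v_L=g_Le_1\in L$. Put $E_L(f)=g_LE(f)g_L^{-1}$, and let $M_L$ be a copy of $M$.

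\begin{theorem}[Free product retract]\label{thm:free}
Let $k$ be any finite field and let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The shears $E_L(f)$ with $f\in\m^2$ generate $U_n(k)$. Hence $U_n(k)^{\ab}$ is an elementary abelian $p$-group.
\item There is a split epimorphism
\[
\Psi:U_n(k)\longrightarrow\free_{L\in\PP^{n-1}(k)}M_L,
\qquad E_L(f)\longmapsto[c^\ep f]\in M_L.
\]
\item The group $M$ is infinite, and $\chi_{r,j}$ factors through $\Psi$ for all $j$ and all $r\ge\ep-1$.
\end{enumerate}
\end{theorem}

In odd characteristic and dimension at least four, $\Psi$ and the quadratic jet account for all characters. Let $\mathfrak q_n$ be the space of divergence-free homogeneous quadratic vector fields, of dimension $n(n-1)(n+2)/2$. Taking quadratic terms is a homomorphism $j_2:U_n(k)\to\mathfrak q_n$. For $f\in A$, put
\[
\Sigma_m(f)=\sum_{P\in\F_{q^m}^{\,n-1}}f(P)\in k,
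\qquad
\Lambda(f)=\Bigl(c^rf\bmod\m^2,\ \bigl(\Sigma_m(c^rf)\bigr)_{m\ge1}\Bigr)_{r\ge0}.
\]

\begin{theorem}[The abelianization]\label{thm:ab}
Let $p$ be odd and $n\ge4$. The following maps are isomorphisms:
\begin{align*}
(j_2,\Psi^{\ab}):U_n(k)^{\ab}&\longrightarrow\mathfrak q_n\oplus\bigoplus_{L\in\PP^{n-1}(k)}M_L,\\
\Lambda:M&\longrightarrow\bigoplus_{r\ge0}\Bigl(A/\m^2\oplus\bigoplus_{m\ge1}k\Bigr).
\end{align*}
\end{theorem}

The bound $n\ge4$ is sharp. Let $\overline M$ be the quotient of $M$ by the classes of polynomials of degree at most one.

\begin{theorem}[Dimension three]\label{thm:three}
Let $p$ be odd. The assignment $E_L(f)\mapsto[f]\in\overline M_L$ defines a split epimorphism $U_3(k)\to\ast_L\overline M_L$. The kernel of the induced map $U_3(k)^{\ab}\to\bigoplus_L\overline M_L$ is the finite group generated by the quadratic shears. The map $(j_2,\Psi^{\ab})$ is not injective for $n=3$.
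\end{theorem}

\begin{corollary}[Kernel, splitting, and free quotients]\label{cor:main}
Let $k$ be any finite field and let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map induced by $\chi_{\mathrm{all}}$ on the mod-$p$ abelianization is not injective.
\item If $i\ne j$ and $r\ge\ep-1$, then $(\chi_{r,i},\chi_{r,j}):U_n(k)\to k^2$ has no section. In particular, $\chi_{\mathrm{all}}$ has none.
\item A finite-index subgroup of $\TA_n(k)$ maps onto a nonabelian free group.
\end{enumerate}
\end{corollary}

The main step is to show that, in any relation among tame automorphisms, the fluxes cancel separately along each fibration by affine lines. The argument runs as follows:
\[
\begin{aligned}
\text{limit actions}&\longrightarrow\text{an invariant of commuting actions}\\
&\longrightarrow\text{noncommutative flux}\longrightarrow\text{retract}\longrightarrow\text{abelianization}.
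\end{aligned}
\]
The flux of a shear and the idea of iterating the Cartier operator come from \cite{BS}. We also use the homogenization of additive group actions due to Derksen, Hadas and Makar-Limanov \cite{DHM}, and Smith's commutator identity for Nagata-type automorphisms \cite{Sm}. Smith's identity needs a spare variable, which is one reason why dimension three behaves differently.

Section~\ref{sec:pre} collects preliminaries. Sections~\ref{sec:limit} and~\ref{sec:flux} prove Theorem~\ref{thm:free} and Corollary~\ref{cor:main}. Sections~\ref{sec:coinv} and~\ref{sec:ab} prove Theorem~\ref{thm:ab}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}. Section~\ref{sec:open} lists what remains undecided.

\section{The tangent subgroup and the Cartier operator}\label{sec:pre}

\subsection{Conventions and generators}

Put $R=k[x_1,\ldots,x_n]$. We write $FG=F\circ G$, so $(FG)^*=G^*F^*$. The group $\STA_n(k)$ of tame automorphisms with Jacobian determinant one is generated by the special affine maps and the $E(f)$ \cite[Proposition~2.2]{BS}. It contains $U_n(k)$.

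\begin{lemma}[Generation by shears]\label{lem:gen}
The $E_L(f)$ with $f\in\m^2$ generate $U_n(k)$.
\end{lemma}

\begin{proof}
The subgroup $H$ that they generate is normalized by $\GL_n(k)$. For $P\in k^n$, put $F_P(x)=F(x+P)-F(P)$. If $F$ is affine or $F=E(f)$, then $F_P\in H\cdot\GL_n(k)$. Since $(FG)_0=F_{G(0)}G_0$, induction on word length gives $F_0\in H\cdot\GL_n(k)$ for every tame $F$. For $F\in U_n(k)$ we have $F=F_0$, and the linear factor is trivial.
\end{proof}

\subsection{Cartier characters on shears}

On rational top-degree forms on affine space over a perfect field, the Cartier operator $C$ is additive, satisfies $C(g^p\eta)=gC(\eta)$, and commutes with isomorphisms \cite[Theorem~7.2]{Ka}. For $\omega_A=dx_2\wedge\cdots\wedge dx_n$ we have $C(f\omega_A)=c(f)\omega_A$. Thus $c$ commutes with automorphisms of Jacobian determinant one.

Consequently $\Lambda$ is defined on $M$. Its values are finitely supported, because $c$ lowers degrees and $\Sigma_m$ kills polynomials of degree less than $q^m-1$. The monomials $\prod_ix_i^{p^r-1}$ show that
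\begin{equation}\label{eq:ev}
M\longrightarrow\bigoplus_{r\ge0}k,\qquad[f]\longmapsto\bigl((c^rf)(0)\bigr)_r
\end{equation}
is surjective. Also $c^\ep(\m^2)=A$, since $p^\ep-1\ge2$.

\begin{lemma}[Values on shears]\label{lem:chi}
For $r\in S_{n,p}$ and $f\in\m^2$,
\[
\chi_{r,j}(E_L(f))=\bigl((c^{r+1}f)(0)\cdot(v_L)_j\bigr)^p.
\]
\end{lemma}

\begin{proof}
Let $\omega_j$ be the contraction of $dx_1\wedge\cdots\wedge dx_n$ with $e_j$. We use the following facts about the iterated flux $\Phi_r$ from \cite[Sections~4--5]{BS}. It satisfies $\Phi_r(FG)=G^*\Phi_r(F)+\Phi_r(G)$, it vanishes on $\SL_n(k)$ for $r\in S_{n,p}$, and $C\Phi_r(E(f))=c^{r+1}(f)\omega_1$. Moreover, $\chi_{r,j}(F)$ is the $p$th power of the coefficient of $\omega_j$ in $C\Phi_r(F)$ at the origin. It remains to note that
\[
C\Phi_r(E_L(f))=(g_L^{-1})^*\bigl(c^{r+1}(f)\omega_1\bigr),
\qquad(g_L^{-1})^*\omega_1=\sum_j(v_L)_j\omega_j.\qedhere
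\]
\end{proof}

\section{Limit actions and their Cartier invariant}\label{sec:limit}

Fix a decomposition $R=B[s]$ with $B=k[y_1,\ldots,y_{n-1}]$. Put $K=\operatorname{Frac}B$ and $\omega_B=dy_1\wedge\cdots\wedge dy_{n-1}$. In this section $\deg$ is the degree in $s$, and $c$ is the operator on $K$ given by $C(h\omega_B)=c(h)\omega_B$.

An \emph{action} is an action of $\Ga$. On $R$ it is a $k$-algebra homomorphism $\phi_t=\sum_jD_jt^j:R\to R[t]$ with $D_0=\mathrm{id}$ and $D_iD_j=\binom{i+j}{i}D_{i+j}$. We call it \emph{transverse} if it does not fix $B$ pointwise.

\subsection{The limit at infinity}

\begin{lemma}[Limit action]\label{lem:limit}
A transverse action $\phi$ determines a power $\nu$ of $p$, an integer $\mu\ge0$, and an action $\psi_t=\sum_j\partial_jt^j$ on $B$ with $\partial_1\ne0$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $f=as^m+(\text{lower terms})$ with $a\in B$, possibly zero, then
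\[
D_{\nu j}f=\partial_j(a)s^{m+j\mu}+(\text{lower terms});
\]
\item $\deg D_{\nu j}s\le j\mu$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the maximum of $(\deg D_jy-\deg y)/j$ over $j\ge1$ and $y\in\{s,y_1,\ldots,y_{n-1}\}$. Transversality gives $e\ge0$. By the Leibniz rule, $D_j$ raises degrees by at most $je$. Let $\overline D_j$ be its homogeneous component of degree $je$, which is zero if $je\notin\mathbf Z$. The Leibniz and iteration rules pass to these components. Hence $\overline\phi_t=\sum\overline D_jt^j$ is an action, and it is nontrivial by the choice of $e$.

Since $e\ge0$, the element $s$ divides $\overline\phi_t(s)$. The latter is irreducible, because $\overline\phi_t$ extends to an automorphism of $R[t]$. Setting $t=0$ now gives $\overline\phi_t(s)=s$. Therefore
\[
\overline D_j(as^m)=\delta_j(a)s^{m+je}\qquad(a\in B)
\]
for a nontrivial action $\sum\delta_jt^j$ on $B$. Also $\deg D_js\le je$ whenever $j\ge1$ and $je\in\mathbf Z$.

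Let $\nu\ge1$ be minimal with $\delta_\nu\ne0$. Then $\mu=\nu e$ is an integer. By the iteration rule and Lucas's theorem, $\nu$ is a power of $p$ and $\delta_j=0$ unless $\nu\mid j$. Take $\partial_j=\delta_{\nu j}$.
\end{proof}

For $j\ge1$, let $\kappa_j\in B$ be the coefficient of $s^{j\mu}$ in $D_{\nu j}s$. Applying part (i) to $f=D_{\nu j}s$ gives
\begin{equation}\label{eq:cocycle}
\partial_i\kappa_j=\binom{i+j}{i}\kappa_{i+j}.
\end{equation}
Let $\phi'$ be a transverse action commuting with $\phi$, and mark its data with primes. Compare leading coefficients in $D_{\nu i}D'_{\nu'j}f=D'_{\nu'j}D_{\nu i}f$, first for $f\in B$ and then for $f=s$. This gives
\begin{equation}\label{eq:comm}
\partial_i\partial'_j=\partial'_j\partial_i,
\qquad\partial_i\kappa'_j=\partial'_j\kappa_i\qquad(i,j\ge1).
\end{equation}

\subsection{The invariant}

Put $N=p^\ep$, so that $N\ge3$. Extend $\psi_t$ to a homomorphism $K\to K[[t]]$.

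\begin{lemma}[Integration by parts]\label{lem:parts}
For $g,h\in K$ and $1\le j<N$,
\[
c^\ep(g\,\partial_jh)=(-1)^jc^\ep(h\,\partial_jg).
\]
\end{lemma}

\begin{proof}
The Jacobian determinant of $\psi_t$ is a unit of $B[t]$ with value one at $t=0$, so it equals one. Hence $c^\ep$ commutes with $\psi_t$ for every $t\in\overline k$. For $h\in B$ and $t=\tau^N$, this reads
\[
\sum_j\tau^jc^\ep(\partial_jh)=\sum_j\tau^{Nj}\partial_j(c^\ep h).
\]
Thus $c^\ep(\partial_jh)=0$ for $1\le j<N$. The same holds on $K$: write an element as $h/g^N$ with $g,h\in B$, and use $\partial_j(h/g^N)=\partial_j(h)/g^N$. Finally, apply $c^\ep$ to the coefficient of $t^j$ in the identity $g\,\psi_t(h)=\psi_t(\psi_{-t}(g)h)$.
\end{proof}

\begin{lemma}[A rational primitive]\label{lem:prim}
There are $u,b\in K$ with
\[
\psi_tu\equiv u+t\pmod{t^N},\qquad\partial_jb=\kappa_j\quad(1\le j<N).
\]
\end{lemma}

\begin{proof}
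The derivation $\partial_1$ is nonzero and $\partial_1^p=0$. Choose $a$ with $\partial_1a\ne0=\partial_1^2a$, and put $u_0=a/\partial_1a$. Then $\partial_1u_0=1$. For odd $p$ take $u=u_0$. For $p=2$, the element $w=\partial_2u_0$ is killed by $\partial_1$ and $\partial_2$, and we take $u=u_0+u_0^2w$.

Put $b=-\sum_{j=1}^{N-1}(-u)^j\kappa_j$. We have $\binom{i+j}{i}=0$ in $k$ when $i,j<N\le i+j$. So \eqref{eq:cocycle} gives, modulo $t^N$,
\[
\psi_tb\equiv-\sum_{m=1}^{N-1}\sum_{j=1}^m\binom mj(-u-t)^jt^{m-j}\kappa_m
=b+\sum_{m=1}^{N-1}\kappa_mt^m.\qedhere
\]
\end{proof}

\begin{proposition}[Commuting actions]\label{prop:theta}
The form $\theta(\phi)=C^\ep(b\,\omega_B)$ does not depend on the choice of $b$. If two transverse actions $\phi,\phi'$ commute, then $\theta(\phi)=\theta(\phi')$.
\end{proposition}

\begin{proof}
The first assertion is the case $\phi'=\phi$ of the following argument. Put $h=b-b'$. By \eqref{eq:comm},
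\[
\partial_i\partial'_jh=0\qquad(1\le i,j<N).
\]
We must show that $c^\ep h=0$.

Suppose that $\partial_1$ and $\partial'_1$ are proportional over $K$. Since $N-2\ge1$, we have $\partial'_1\partial_{N-2}h=0$. Hence $\partial_{N-1}h=-\partial_1\partial_{N-2}h=0$. As $\partial_{N-1}(u^{N-1})=1$, Lemma~\ref{lem:parts} gives
\[
c^\ep h=\pm c^\ep(u^{N-1}\partial_{N-1}h)=0.
\]

Suppose that they are not proportional. The field $K$ is generated by $u$ over $K_1=\ker\partial_1$, so $\partial'_1$ restricts to a nonzero nilpotent derivation of $K_1$. Choose $w\in K_1$ with $\partial'_1w=1$. Then $\partial'_1\partial_1(uw)=1$, and two applications of Lemma~\ref{lem:parts} give $c^\ep h=c^\ep(uw\,\partial_1\partial'_1h)=0$.
\end{proof}

\section{Noncommutative flux and the free product retract}\label{sec:flux}

\subsection{Words attached to paths}

Regard $F=(F_1,\ldots,F_n)\in\STA_n(k)$ as a coordinate system, and put $A_F=F^*A=k[F_2,\ldots,F_n]$. Let $\mathcal B$ be the set of all these subrings of $R$. For $B\in\mathcal B$, let $\Omega_B$ be the additive group of polynomial top-degree forms on $\operatorname{Spec}B$. Put
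\[
\mathcal F=\free_{B\in\mathcal B}\Omega_B.
\]
Pullback by an element of $\STA_n(k)$ permutes the factors and gives an automorphism of $\mathcal F$.

A \emph{step} replaces $F$ by $GF$, where $G$ is special affine or $G=E(f)$. An affine step carries no letter. The step from $F$ to $E(f)F$ has \emph{type} $A_F$ and carries the letter
\[
F^*C^\ep(f\omega_A)\in\Omega_{A_F}.
\]
The \emph{word} of a path is the product of its letters in $\mathcal F$, with later steps on the left. Reversing a path inverts its word.

\begin{proposition}[Cancellation]\label{prop:closed}
The word of a closed path is trivial.
\end{proposition}

\begin{proof}
Fix $B\in\mathcal B$. Write $R=B[s]$, where $s,y_1,\ldots,y_{n-1}$ are the coordinates of some element of $\STA_n(k)$, as in Section~\ref{sec:limit}.

A coordinate system $F$ defines the pairwise commuting translation actions $F\mapsto F+tv$, for $v\in k^n$. At least one of them is transverse. By Proposition~\ref{prop:theta}, the transverse ones have a common invariant, which we call $\Theta_B(F)$. An affine step does not change the set of translation actions, so it preserves $\Theta_B$.

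Suppose that $A_F=B'\ne B$. Translation in $F_1$ has ring of invariants $B'$. It is transverse, because $B\subseteq B'$ would force equality: the two rings have the same transcendence degree, and $B$ is algebraically closed in $R$. If also $A_G=B'$, then the translations in $F_1$ and in $G_1$ commute. Therefore $\Theta_B$ is constant on $\{F:A_F=B'\}$. In particular, steps of type $B'$ preserve it.

Suppose that $A_F=B$. Then $F_1=\lambda(s+h)$ with $\lambda\in k^\times$ and $h\in B$, and $F^*\omega_A=\lambda^{-1}\omega_B$. Translation in $F_2$ preserves $B$ and fixes $s+h$. For this action $\mu=0$, $\nu=1$ and $\kappa_j=-\partial_jh$, so
\begin{equation}\label{eq:base}
\Theta_B(F)=-C^\ep(h\,\omega_B).
\end{equation}
The step to $E(f)F$ adds $\lambda^{-1}F^*f$ to $h$. It therefore subtracts its letter from $\Theta_B$.

The sequence of letters of a closed path thus has two properties:
\begin{enumerate}[label=\textup{(\alph*)}]
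\item the letters of any one type have sum zero;
\item between two letters of the same type $B'$, the letters of any type $B\ne B'$ have sum zero.
\end{enumerate}
Both survive the deletion of a zero letter and the merging of adjacent letters of the same type. So they hold for the reduced word. If that word is nonempty, some type occurs twice by (a). Choose two letters of equal type at minimal distance. At least one letter lies between them, and no type is repeated between them. This contradicts (b).
\end{proof}

Let $\Xi(F)\in\mathcal F$ be the word of any path from the identity to $F$. Right multiplication by $G$ takes paths to paths and applies $G^*$ to their letters. Hence
\begin{equation}\label{eq:Xi}
\Xi(FG)=G^*\Xi(F)\cdot\Xi(G).
\end{equation}
Moreover, $\Xi$ is trivial on special affine maps, and $\Xi(E(f))=c^\ep(f)\omega_A$.

\subsection{Descent to the tangent subgroup}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
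Part (i) follows from Lemma~\ref{lem:gen}, since $E_L(f)^p=1$.

Put $A_L=(g_L^{-1})^*A$. Every element of $\STA_n(k)$ is a special affine map times an element of $U_n(k)$. Thus every $B\in\mathcal B$ equals $G^*A_L$ for some $G\in U_n(k)$ and some $L$. The line $L$ is determined by $B$, being the common kernel of the differentials at the origin of the elements of $B$. Define
\[
\Omega_B\longrightarrow M_L,\qquad G^*(g_L^{-1})^*(f\omega_A)\longmapsto[f].
\]
This is independent of $G$. Indeed, an element of $U_n(k)$ that stabilizes $A_L$ induces an automorphism of $\operatorname{Spec}A_L$ tangent to the identity. Such an automorphism has Jacobian determinant one and acts trivially on $M_L$.

These maps define a homomorphism $\pi:\mathcal F\to\ast_LM_L$ with $\pi\circ G^*=\pi$ for $G\in U_n(k)$. By \eqref{eq:Xi}, $\Psi=\pi\circ\Xi$ is a homomorphism on $U_n(k)$. It has the stated values, since $\Xi(E_L(f))=(g_L^{-1})^*(c^\ep(f)\omega_A)$.

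The map $\m^2\to M$, $f\mapsto[c^\ep f]$, is an $\F_p$-linear surjection. Choose a linear section $\sigma$. The homomorphisms $M_L\to U_n(k)$, $\xi\mapsto E_L(\sigma\xi)$, together give a section of $\Psi$. This proves (ii). Part (iii) follows from \eqref{eq:ev} and Lemmas~\ref{lem:gen} and~\ref{lem:chi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose three distinct coplanar lines $L_1,L_2,L_3$ and scalars $a_l\in k^\times$ with $\sum a_lv_{L_l}=0$. By Lemma~\ref{lem:chi}, the product of the shears $E_{L_l}(a_l^{p^2}\prod_ix_i^{p^2-1})$ lies in $\ker\chi_{\mathrm{all}}$. By \eqref{eq:ev}, its image in $\bigoplus_LM_L$ is nonzero. This proves (i).

Let $H\le U_n(k)$ be an abelian torsion group. By the Kurosh subgroup theorem, $\Psi(H)$ is conjugate into one factor $M_L$. Lemma~\ref{lem:chi} then shows that $(\chi_{r,i},\chi_{r,j})(H)$ lies in a $k$-line. So $H$ cannot map onto $k^2$, which proves (ii).

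Finally, $|\PP^{n-1}(k)|\ge3$, so $U_n(k)$ maps onto a free product of three cyclic groups of order $p$. This group has a nonabelian free subgroup of finite index, and (iii) follows.
\end{proof}

\section{Coinvariants in odd characteristic}\label{sec:coinv}

From now on $p$ is odd. Let $c_0$ be the linear operator that agrees with $c$ on monic monomials, in any number of variables. On polynomials in one variable, consider the linear functionals
\[
a_r(f)=(c_0^rf)(0),\qquad b_r(f)=(c_0^rf)'(0),\qquad
\sigma_{r,m}(f)=\sum_{x\in\F_{q^m}}(c_0^rf)(x),
\]
where $r\ge0$ and $m\ge1$. Together they define a map $k[x]\to W$, where $W$ is the direct sum of one copy of $k$ for each functional. We give the basis vectors of $W$ the same names.

This map is surjective. To see it, take $x^{lp^r-1}$ with $l=1$, $l=2$ and $l=1+p(q^m-1)$. Modulo basis vectors with smaller $r$, the images are $a_r$, $b_r$ and $-\sum_{m'\mid m}\sigma_{r,m'}$ respectively. Induction on $r$ and $m$ gives surjectivity.

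\subsection{Invariant distributions on the plane}

\begin{lemma}[Local invariants]\label{lem:local}
Let $\lambda$ be a linear functional on $\overline k[\xi,\eta]$ that kills a power of $\mathfrak n=(\xi,\eta)$. Suppose that it is invariant under
\[
(\xi+\eta^j,\eta),\quad(\xi,\eta+\xi^j)\quad(j\ge2),
\qquad\bigl(\xi+(\xi+\eta)^2,\ \eta-(\xi+\eta)^2\bigr).
\]
Then $\lambda$ is uniquely a finite sum $\sum_r\lambda_r\circ c_0^r$, where each $\lambda_r$ kills $\mathfrak n^2$. If $\lambda$ is also invariant under the maps with $j=1$, then each $\lambda_r$ kills $\mathfrak n$.
\end{lemma}

\begin{proof}
The substitutions are defined over $\F_p$ and have Jacobian determinant one, so they commute with $c_0$. The space $Z=\ker c_0$ is spanned by monomials. We show by descending induction on degree that $\lambda$ kills $Z\cap\mathfrak n^2$.

If $p\nmid i+1$ and $j\ge2$, the polynomial $(\xi+\eta^j)^{i+1}-\xi^{i+1}$ lies in $Z\cap\ker\lambda$. Its only term of lowest degree is $(i+1)\xi^i\eta^j$. Since $p$ is odd, these relations and their mirror images reach every monomial of $Z\cap\mathfrak n^2$ except $\xi\eta$. The last substitution gives $\lambda((\xi+\eta)^2)=0$, which handles $\xi\eta$.

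Let $\lambda_0$ kill $\mathfrak n^2$ and agree with $\lambda$ on $1,\xi,\eta$. Then $\lambda-\lambda_0$ kills $Z$. Since $c_0$ is surjective, $\lambda-\lambda_0=\lambda'\circ c_0$ for a unique $\lambda'$. This functional is again invariant, and it is zero or kills a smaller power of $\mathfrak n$. Induction gives the decomposition and its uniqueness. The last assertion follows because uniqueness makes each $\lambda_r$ invariant under the two transvections.
\end{proof}

\begin{lemma}[Plane invariants]\label{lem:plane}
Let $\lambda$ be a $U_2(k)$-invariant linear functional on $k[x,y]$ that kills an ideal of finite codimension. Then $\lambda$ is a $\overline k$-linear combination of the functionals
\begin{equation}\label{eq:allowed}
a_r\otimes a_r,\qquad a_r\otimes b_r,\qquad b_r\otimes a_r,\qquad\sigma_{r,m}\otimes\sigma_{r,m}.
\end{equation}
\end{lemma}

\begin{proof}
Over $\overline k$, write $\lambda$ as a finite sum $\sum_P\lambda_P$, where $\lambda_P$ kills a power of the ideal of $P\in\overline k^2$. The group $U_2(k)$ permutes the $\lambda_P$ as it permutes the points. Lemma~\ref{lem:local} shows that the term at the origin has the required form.

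We claim that $U_2(k)$ is transitive on the nonzero points with a given field of definition $k'$; compare \cite{MR}. Fix a nonzero generator $\theta$ of $k'$ over $k$, and let $(x_0,y_0)$ be such a point, say with $y_0\ne0$. The shears $(x+g(y),y)$ with $g\in y^2k[y]$ add an arbitrary element of $k(y_0)$ to $x_0$. Put $m_0=[k(y_0):k]$. An intermediate field of prime index $l$ in $k'$ misses $x_0+k(y_0)$ if it contains $y_0$. Otherwise $l\mid m_0$, and it meets that coset in at most $q^{m_0/l}$ elements. Since $\sum_{l\mid m_0}q^{m_0/l}<q^{m_0}$, we can make $x_0$ a nonzero generator of $k'$. Two more shears move the point to $(\theta,\theta)$, proving the claim.

At $P=(\theta,\theta)$, put $\xi=x-\theta$ and $\eta=y-\theta$. By the Chinese remainder theorem, every $\eta^j$ with $j\ge1$ can be approximated at $\theta$ to any order by an element of $y^2k[y]$. The same holds with the variables exchanged. So $\lambda_P$ is invariant under $(\xi+\eta^j,\eta)$ and $(\xi,\eta+\xi^j)$ for all $j\ge1$. The group that these maps generate also contains the last substitution in Lemma~\ref{lem:local}.

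Thus $\lambda_P$ is a combination of the functionals $f\mapsto(c^rf)(P)^{p^r}$. Since $c$ commutes with $U_2(k)$, the same formula holds, with the same coefficients, at every point of the orbit. By Möbius inversion, the sum over the orbit is a combination of the $\sigma_{r,m}\otimes\sigma_{r,m}$ and the $a_r\otimes a_r$.
\end{proof}

\subsection{Computation of $M$}

For $n\ge3$, let $I\subseteq\m^3$ be the span of all $g^*f-f$ with $f\in\m^2$ and $g\in U_{n-1}(k)$. We have
\begin{equation}\label{eq:miss}
\text{every monomial of $A$ of degree $\ge3$ that omits a variable lies in $I$.}
\end{equation}
Indeed, if it omits $x_i$, write it as $w_1w_2$ with $\deg w_1=2$ and apply $x_i\mapsto x_i+w_1$ to $x_iw_2$.

\begin{proposition}[Coinvariants]\label{prop:coinv}
Let $n\ge4$. Then $I=\m^3\cap\ker\Lambda$, and $\Lambda$ induces the second isomorphism of Theorem~\ref{thm:ab}.
\end{proposition}

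\begin{proof}
Let $\lambda$ be a linear functional on $A$ that kills $I$ and all polynomials of degree at most two. Choose two variables $x,y$ of $A$ and a monomial $w$ in the remaining ones. The functional $\lambda_w(f)=\lambda(fw)$ on $k[x,y]$ is $U_2(k)$-invariant. For $w\ne1$ this follows from the definition of $I$, and $\lambda_1=0$ by \eqref{eq:miss}.

We check that $\lambda_w$ kills an ideal of finite codimension. Write $w=z^aw'$, where $z$ is a third variable not dividing $w'$. Choose $l=p^v-1>a$ with $v\ge1$. For $h\in k[x,y]$ and $g\in x^2k[x]$,
\[
\bigl((z+g)^l-z^l\bigr)hw'=\sum_{j=1}^l(-1)^jg^jz^{l-j}hw'\in I.
\]
Use $l$ distinct nonzero values of $g$ and Cramer's rule. This gives a nonzero Vandermonde determinant $V\in k[x]$ with $Vhw\in I$ for all $h$. By symmetry, $\lambda_w$ kills the ideal $(V(x),V(y))$.

Lemma~\ref{lem:plane} now applies to every $\lambda_w$. It follows that $\lambda$ factors through the surjection $A\to W^{\otimes(n-1)}$. Moreover, $\lambda$ kills each basis tensor in which some pair of factors is not listed in \eqref{eq:allowed}. The remaining basis tensors are $a_r^{\otimes(n-1)}$, the tensors obtained from it by replacing one factor by $b_r$, and $\sigma_{r,m}^{\otimes(n-1)}$. Up to powers of Frobenius, their coordinates are exactly the components of $\Lambda$.

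Hence $\Lambda$ is surjective and $\lambda$ kills $\ker\Lambda$. As $\lambda$ was arbitrary, $\ker\Lambda\subseteq I+A_{\le2}$. Since $I\subseteq\m^3\cap\ker\Lambda$, we get $I=\m^3\cap\ker\Lambda$.

Also $\ker\Lambda\subseteq\m^2$, so an element of $\ker\Lambda$ is a quadratic form modulo $I$. Quadratic forms are spanned by squares $\ell^2$ of linear forms. Each square vanishes in $M$, because it equals $g^*\ell'-\ell'$ for a shear $g$ and a linear form $\ell'$. So $\Lambda$ is injective on $M$.
\end{proof}

\section{The abelianization in dimension at least four}\label{sec:ab}

Let $n\ge4$, and write $[F]$ for the class of $F$ in the additive group $U_n(k)^{\ab}$. Conjugation by $1\times U_{n-1}(k)$ shows that
\begin{equation}\label{eq:I}
[E(f)]=0\qquad(f\in I).
\end{equation}
This also holds for $n=3$.

\subsection{A relation from stable tameness}

\begin{lemma}[Exact shears]\label{lem:exact}
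Put $Z=\m^3\cap\ker c$. The map $\Sigma=(\Sigma_m)_m:Z\to\bigoplus_mk$ is surjective, and $[E(f)]=0$ for every $f\in Z$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:coinv} and \eqref{eq:I}, the class $[E(f)]$ of an element $f\in Z$ depends only on $\Sigma(f)$, and does so additively. It suffices to find, for each $m$ and each $\beta\in k$, an $f\in Z$ with $[E(f)]=0$, $\Sigma_m(f)=\beta$, and all other sums zero.

Rename the coordinates $(s,u,w,z)$, with $z=(z_1,\ldots,z_{n-3})$. Choose an irreducible $a\in k[z_1]$ of degree $m$ with $a(0)\ne0$. For $h_0\in k[z]$, put
\[
j=p(q^m-1),\qquad h=u^{j+1}h_0(z),\qquad\Delta=as+h.
\]
The action
\[
\rho_t=\Bigl(s-\frac{h(u+at,z)-h(u,z)}{a},\ u+at,\ w,\ z\Bigr)
\]
fixes $\Delta$, $w$ and $z$. Substituting elements of $k[\Delta,w,z]$ for $t$ therefore gives pairwise commuting automorphisms.

The maps $\rho_w$ and $\gamma=\rho_{w^j}$ are triangular, and $\gamma\in U_n(k)$. With $T=(s,u,w+\Delta,z)$, Smith's identity
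\[
\rho_\Delta=\rho_w^{-1}T^{-1}\rho_wT
\]
shows that $\rho_\Delta$ is tame. It fixes the origin, and its linear part is the transvection $\tau:u\mapsto u+a(0)^2s$. Since $\gamma$ commutes with $\rho_\Delta$, and $\rho_\Delta\tau^{-1}\in U_n(k)$, the class $[\gamma]$ is fixed under conjugation by $\tau$.

Now $\gamma=(s,u+aw^j,w,z)\circ E(-f)$, where
\[
f=\frac{h(u+aw^j,z)-h(u,z)}{a}.
\]
The first factor has class zero, by \eqref{eq:miss} and \eqref{eq:I} with $s$ and $u$ exchanged. Thus $[E(f)]$ is fixed by $\tau$. It is also fixed by all transvections $s\mapsto s+\lambda u$, which commute with $E(f)$. The group generated by these transvections and $\tau$ contains $(-s,-u,w,z)$, which conjugates $E(f)$ to $E(-f(-u,w,z))$.

We have $f\in Z$, because all exponents of $w$ in $f$ are divisible by $p$. The polynomial $f(-u,w,z)$ lies in $Z$ and has the same sums as $f$. Hence $[E(f)]=-[E(f)]$, and so $[E(f)]=0$.

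It remains to compute $\Sigma_{m'}(f)$. Where $a(z_1)\ne0$, the sum of $f$ over $u\in\F_{q^{m'}}$ is zero. Where $a(z_1)=0$, we have $f=u^jw^jh_0(z)$. The sum of $u^j$ over $\F_{q^{m'}}$ vanishes unless $m'\mid m$, and $a$ has no root in that field unless $m\mid m'$. So only $\Sigma_m(f)$ can be nonzero. Take $h_0=h_1(z_1)\prod_{i\ge2}z_i^{q^m-1}$, and let $\theta$ be a root of $a$. Then
\[
\Sigma_m(f)=\pm\operatorname{Tr}_{\F_{q^m}/k}h_1(\theta),
\]
which takes every value in $k$ as $h_1$ varies.
\end{proof}

\subsection{Quadratic shears}

\begin{lemma}[The quadratic part]\label{lem:quad}
The subgroup $Q\le U_n(k)^{\ab}$ generated by the quadratic shears maps isomorphically onto $\mathfrak q_n$ under $j_2$.
\end{lemma}

\begin{proof}
Let $\widetilde Q$ be the abelian group generated by symbols $[v,f]$, where $v\in k^n$ and $f$ is a quadratic form on $k^n/kv$. The relations are additivity in each argument, whenever all terms are defined, and $[\lambda v,f]=[v,\lambda f]$. This is a $k$-vector space. Sending $[v,f]$ to the class of $x\mapsto x+f(x)v$ maps it onto $Q$. We show that the linear map $\widetilde Q\to\mathfrak q_n$ is bijective.

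Work modulo the span of the $n\binom n2$ monomial symbols $[e_l,x_ix_j]$ with $l\notin\{i,j\}$. For $i\ne j$ and $\alpha_i,\alpha_j\in k^\times$, put
\[
v_{ij}=\frac{e_i}{\alpha_i}-\frac{e_j}{\alpha_j},\qquad\ell_{ij}=\alpha_ix_i+\alpha_jx_j,
\]
\[
p^l_{ij}=[v_{ij},\ell_{ij}x_l]\quad(l\ne i,j),\qquad r_{ij}=[v_{ij},\ell_{ij}^2].
\]
These symbols span the quotient. Indeed, quadratic forms are spanned by squares, and the kernel of a linear form is spanned by vectors with at most two nonzero entries.

As functions of $(\alpha_i,\alpha_j)$, the $p^l_{ij}$ and $r_{ij}$ are homogeneous of degrees $0$ and $1$. They change sign when $i$ and $j$ are exchanged. For distinct $i,j,h$, put $\ell=\alpha_ix_i+\alpha_jx_j+\alpha_hx_h$. Apply $v_{ij}+v_{jh}+v_{hi}=0$ to $\ell x_l$, for $l\notin\{i,j,h\}$, and to $\ell^2$. With sums over cyclic permutations of $(i,j,h)$, we get
\begin{equation}\label{eq:cyc}
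\sum p^l_{ij}=0,\qquad\sum(r_{ij}+2\alpha_hp^h_{ij})=0.
\end{equation}

Consider any antisymmetric family $u_{ij}(\alpha_i,\alpha_j)$, on at least three indices, whose cyclic sums vanish. It has the form $g_i(\alpha_i)-g_j(\alpha_j)$. To see this, fix an index $o$ and put $g_i(\alpha)=u_{io}(\alpha,1)$ for $i\ne o$. Then $u_{oj}(\alpha,\alpha_j)+g_j(\alpha_j)$ is independent of $j$ and $\alpha_j$, and it defines $g_o(\alpha)$. If the family is homogeneous of degree $\delta$, averaging over $k^\times$ gives $u_{ij}=\alpha_i^\delta t_i-\alpha_j^\delta t_j$ with constant $t_i$.

Since $n-1\ge3$, the first relation in \eqref{eq:cyc} gives $p^l_{ij}=t^l_i-t^l_j$. For each $l$ we may take one of the $t^l_i$ to be zero. By the second relation, the family $r_{ij}+2\alpha_it^i_j-2\alpha_jt^j_i$ has vanishing cyclic sums, so it equals $\alpha_it_i-\alpha_jt_j$. Therefore
\[
\dim\widetilde Q\le n\binom n2+n(n-2)+n=\dim\mathfrak q_n.
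\]

Put $X_{ij}=x_i^2e_i-2x_ix_je_j$. The $X_{ij}$ with $i\ne j$, together with the monomial fields above, form a basis of $\mathfrak q_n$. Modulo monomial fields, $r_{ij}$ maps to $\alpha_iX_{ij}-\alpha_jX_{ji}$. Taking $\alpha_j=\pm1$ proves surjectivity, and hence bijectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
The second isomorphism is Proposition~\ref{prop:coinv}. By Lemma~\ref{lem:gen}, every element of $U_n(k)^{\ab}$ has the form
\[
\xi+\sum_L[E_L(f_L)],\qquad\xi\in Q,\quad f_L\in\m^3.
\]
Since $c$ kills quadratic forms, its image is $(j_2\xi,([cf_L])_L)$. Surjectivity follows from Lemma~\ref{lem:quad} and the equality $c(\m^3)=A$.

Suppose that the image is zero. Then $\xi=0$ by Lemma~\ref{lem:quad}, and $\Lambda(cf_L)=0$ for each $L$. By Lemma~\ref{lem:exact}, there is $f'\in\m^3\cap\ker c$ with the same sums $\Sigma_m$ as $f_L$. Then $f_L-f'\in\m^3\cap\ker\Lambda=I$. Hence $[E(f_L)]=[E(f')]=0$, and conjugation by $g_L$ gives $[E_L(f_L)]=0$.
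\end{proof}

\section{Dimension three}\label{sec:three}

Let $n=3$, and return to the notation of Section~\ref{sec:limit}. In this dimension the limit action lives on a plane, and we can dispense with the Cartier operator. We use the theorem of Miyanishi \cite{Mi}, in the form valid over any field \cite{Ko}: for a nontrivial action $\psi$ on $B=k[y_1,y_2]$, there are coordinates $u,z$ with $B^\psi=k[z]$. Then $\psi_tu-u\in k[z,t]$.

Let $\mathcal N_B$ be the span of the polynomials in one coordinate of $B$, taken over all coordinates. Call $b\in B$ a \emph{center} of a transverse action $\phi$ if $\kappa_j-\partial_jb\in B^\psi$ for all $j\ge1$.

\begin{lemma}[Centers]\label{lem:center}
Two centers of $\phi$ agree modulo $\mathcal N_B$. If $\phi$ has a center and commutes with a transverse action $\phi'$, then $\phi$ and $\phi'$ have a common center.
\end{lemma}

\begin{proof}
If $h$ is a difference of two centers, then $\psi_th-h$ is independent of $u$. So $h$ is a sum of an element of $k[z]$ and terms $g(z)u^l$ with $l$ a power of $p$. These lie in $\mathcal N_B$, because $u+g(z)$ is a coordinate and
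\[
(u+g)^2-u^2-g^2=2gu,\qquad(u+g)^{l+1}-u^{l+1}-g^{l+1}=gu^l+g^lu.
\]

Suppose that $B^\psi=B^{\psi'}$, and let $b$ be a center of $\phi$. By \eqref{eq:comm},
\[
\partial_i(\kappa'_j-\partial'_jb)=\partial'_j(\kappa_i-\partial_ib)=0\qquad(i,j\ge1),
\]
so $b$ is a center of $\phi'$.

Suppose that $B^\psi\ne B^{\psi'}$. By \eqref{eq:cocycle} and \eqref{eq:comm}, the formulas $s\mapsto s+\sum\kappa_jt^j$ and $s\mapsto s+\sum\kappa'_jt^j$ extend $\psi$ and $\psi'$ to commuting actions on $B[s]$. Together with translation in $s$, they give an action of $\Ga^3$ with a dense orbit. Orbits of unipotent groups on affine varieties are closed, so this action is transitive.

Choosing a rational point makes $\operatorname{Spec}B[s]$ a smooth commutative affine group killed by $p$, in which the translations in $s$ form a subgroup $\Ga$. In such a group, a subgroup isomorphic to $\Ga$ is a direct factor \cite[Appendix~B.1]{CGP}. The projection onto this factor is a function $s-b$ with $b\in B$. Both extended actions change $s-b$ by an element of $k[t]$, so $b$ is a common center.
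\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $B\in\mathcal B$. If $A_F=B$, the computation preceding \eqref{eq:base} shows that translation in $F_2$ has the center $-h$. The two ends of a step that is not of type $B$ share a transverse translation. So Lemma~\ref{lem:center} and induction along paths show that, for every $F\in\STA_3(k)$, all transverse translations of $F$ have centers. These centers have a common class $b$ modulo $\mathcal N_B$.

Redefine $\Theta_B(F)$ to be $b\,\omega_B\in\Omega_B/\mathcal N_B\omega_B$. Give the step from $F$ to $E(f)F$ the class of $F^*(f\omega_A)$ as its letter. The proof of Proposition~\ref{prop:closed} applies without further change.

The space $\mathcal N_A$ vanishes in $\overline M$. Indeed, an automorphism tangent to the identity makes any given coordinate affine. For a linear form $\ell$ and $j\ge2$, the power $\ell^j$ equals $g^*\ell'-\ell'$ for a shear $g$ and a linear form $\ell'$. The proof of Theorem~\ref{thm:free}(ii) therefore gives the required split epimorphism.

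By \cite{vdK} and Lemma~\ref{lem:gen}, the plane automorphisms tangent to the identity are generated by shears. With \eqref{eq:miss}, this gives $\overline M=A/(I+A_{\le2})$. By \eqref{eq:I} and Lemma~\ref{lem:gen}, the kernel on abelianizations is then generated by the quadratic shears.

Finally, $f=(x_2x_3)^{p(q-1)}$ lies in $\m^3\cap\ker c$, so $(j_2,\Psi^{\ab})$ kills $E(f)$. But $\Sigma_1$ is defined on $\overline M$ and $\Sigma_1(f)=1$. Thus $E(f)$ is nontrivial in $U_3(k)^{\ab}$.
\end{proof}

\section{Scope, limitations, and open problems}\label{sec:open}

Theorem~\ref{thm:free} and Corollary~\ref{cor:main} hold for all finite fields and all $n\ge2$. The explicit abelianization is proved only for odd $p$ and $n\ge4$.

In characteristic two, Proposition~\ref{prop:theta} uses two Cartier steps, since its proof needs $p^\ep\ge3$. As a result, our construction does not lift the characters $\chi_{0,j}$.

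\begin{problem}[Characteristic two]
Does Theorem~\ref{thm:free}(ii) hold with $c$ in place of $c^2$ when $p=2$ and $n\ge3$? Determine $U_n(k)^{\ab}$ in this case.
\end{problem}

Theorem~\ref{thm:three} determines $U_3(k)^{\ab}$ up to a finite subgroup, in terms of $\overline M$. The computation of coinvariants in Proposition~\ref{prop:coinv} needs three variables in $A$ and does not apply there.

\begin{problem}[Plane coinvariants]
For odd $p$ and $n=3$, is $\Lambda$ injective on $M$? Which finite group do the quadratic shears generate in $U_3(k)^{\ab}$?
\end{problem}

\subsection*{Conclusion}

The Cartier flux of a tame automorphism can be recorded one fibration at a time, and in order. This yields a free product retract of $U_n(k)$ in every dimension. It answers the injectivity and splitting questions of \cite{BS} in the negative. Together with the quadratic jet, it gives the whole abelianization in odd characteristic from dimension four onward.

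\end{document}
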